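\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Vecc}{\mathsf{Vec}}
\newcommand{\sVec}{\mathsf{sVec}}

\begin{document}

\title{A short construction of incompressible quotients}
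\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tensor categories, incompressible categories, moderate growth}

\begin{abstract}
Coulembier, Etingof and Ostrik proved that a symmetric tensor category of
moderate growth has a surjective tensor functor to an {\bf incompressible}
one. We give a short, self-contained proof. It follows a single integer
attached to each object: its length plus the dimension of its space of
invariants. Tensor functors never decrease this integer, only embeddings
preserve it on all objects, and moderate growth limits how large it can
become. Maximising it for one object after another gives the theorem. The
argument uses no reconstruction theory and works over any field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fibre functors and incompressible categories}
Let $\bk$ be a field, for the moment algebraically closed. In characteristic
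zero, Deligne \cite{De2} showed that the symmetric tensor categories of
moderate growth over $\bk$ are those which fibre over $\sVec$. In
characteristic $p>0$, Benson, Etingof and Ostrik \cite[Conjecture~1.4]{BEO}
predict the same with $\sVec$ replaced by the union $\Ver_{p^\infty}$ of the
higher Verlinde categories. This is known for Frobenius exact categories
\cite{CEO1} and, since recently, for finite tensor categories \cite{CF,OAI}.
To our knowledge it is open in general.

The categories $\sVec$ and $\Ver_{p^\infty}$ are {\bf incompressible}: their
objects have finite length, and any tensor functor defined on them identifies
them with a tensor subcategory of its target.

\subsection{The existence theorem}
The conjecture is reduced to a classification of incompressible categories by
the following theorem of Coulembier, Etingof and Ostrik.

\begin{thmA}\label{ThmA}
If $\cC$ is a symmetric tensor category of moderate growth over $\bk$, then
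there are an incompressible category $\cD$ of moderate growth and a surjective
tensor functor $\cC\to\cD$.
\end{thmA}

This is \cite[Theorem~5.2.1]{CEO2}, the sharper form of
\cite[Theorem~A]{CEO2}. We give a simpler proof, in which $\bk$ need not be
algebraically closed. It is based on the number
$$w(X)\;=\;\ell(X)+\dim_{\bk}\Hom(\unit,X),$$
where $\ell$ denotes length. For a fixed $X\in\cC$, the integers $w(FX)$ stay
bounded as $F$ runs over all tensor functors out of $\cC$. So some $F$
maximises $w(FX)$, and no further tensor functor can change this value. We do
this for each object in turn, and then repeat the process to take care of the
objects created along the way. In the limit every tensor functor preserves $w$,
which forces it to be an embedding.

\subsection{Relation to earlier work}
The only previous proof of Theorem~\ref{ThmA} that we know is the one in
\cite[\S5.2]{CEO2}. (For finite tensor categories, see also the approach
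through simple commutative algebras in \cite[Appendix~B]{CSZ}.) That proof
finds a maximal object in the category of all surjective tensor functors $F$
out of $\cC$, and has three main steps.
\begin{enumerate}
\item This category is essentially small. This comes from Takeuchi's
realisation of artinian categories by coalgebras and a cardinality estimate.
\item A tensor endofunctor $H$ with $HF\simeq F$ is an equivalence. This comes
from Gabber's theorem on artinian categories with a generating object and an
analysis of bimodules over finite dimensional algebras.
\item Zorn's lemma has an extension from posets to categories with these two
properties.
\end{enumerate}
Our proof needs none of the three. It uses instead that a non-empty bounded set
of natural numbers has a largest element.

The remaining ingredients are shared with the original proof, and we prove them
here. Direct limits of tensor categories appear in \cite[\S2.19]{De1} and
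\cite[\S6]{CEO1}. The second half of the proof of Lemma~\ref{LemInj} reproves
\cite[Lemma~3.1.1]{CEO2}. Bounding lengths by means of the symmetric group is
an idea from \cite[\S4]{CEO1}, where Corollary~\ref{CorGrowth} also originates.
A sharper form of Lemma~\ref{LemBound}, with a longer proof, is
\cite[Lemma~8.1.2]{CEO2}, where it serves a different purpose. The double
iteration is modelled on Artin's construction of an algebraically closed
extension of a field \cite[Chapter~V, \S2]{La} and on the construction of
existentially closed models \cite[\S8.2]{Ho}. What is new is the use of $w$ to
make such an iteration produce an incompressible category.

\section{Preliminaries}

From now on $\bk$ is an arbitrary field.

\subsection{Tensor categories and tensor functors}

\subsubsection{}
By a {\bf tensor category} we mean a $\bk$-linear abelian rigid symmetric
monoidal category with bilinear tensor product and $\End(\unit)=\bk$. We take
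all tensor categories to be small; up to equivalence this covers the
essentially small ones. A {\bf tensor functor} is an exact $\bk$-linear
symmetric monoidal functor between tensor categories.

The length $\ell(X)$ of an object may be infinite. A tensor category is
{\bf pretannakian} if all lengths are finite. It has {\bf moderate growth} if
each object $X$ admits a constant $c>0$ with $\ell(X^{\otimes n})\le c^n$ for
all $n\ge1$; it is then pretannakian.

\subsubsection{}\label{Facts}
We quote only three basic facts, see \cite[Propositions~1.16, 1.17
and~1.19]{DM}: the tensor product is exact in each variable, $\unit$ is simple,
and tensor functors are faithful. They imply that $X\otimes Y\neq0$ for
non-zero $X$ and $Y$, since coevaluation embeds $Y$ into
$X^\vee\otimes X\otimes Y$.

\subsubsection{}\label{Image}
A {\bf tensor subcategory} is a full subcategory containing $\unit$ and closed
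under direct sums, subquotients, tensor products and duals. A tensor functor
$F:\cC\to\cC'$ is {\bf injective} if it is an equivalence onto a tensor
subcategory of $\cC'$. A pretannakian category is {\bf incompressible} if all
tensor functors out of it are injective. We do not require the targets of these
functors to be pretannakian.

The {\bf image} of $F$ is the full subcategory of $\cC'$ formed by the
subquotients of the objects $FX$. It is a tensor subcategory, because $\otimes$
and duality are exact. We call $F$ {\bf surjective} if its image is $\cC'$. By
exactness, composites of surjective tensor functors are surjective.

\subsection{Direct limits}

\subsubsection{}
A {\bf chain} consists of tensor categories $\cC_\alpha$, indexed by an initial
segment of the ordinals, and tensor functors
$F_{\beta\alpha}:\cC_\alpha\to\cC_\beta$ for $\alpha\le\beta$, with
$F_{\alpha\alpha}=\Id$ and $F_{\gamma\beta}F_{\beta\alpha}=F_{\gamma\alpha}$ as
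monoidal functors. If a chain has a last term, any tensor functor out of that
term prolongs it by composition. At limit ordinals we use the following
standard construction.

\begin{lemma}\label{LemLim}
For a limit ordinal $\lambda$, any chain $(\cC_\alpha)_{\alpha<\lambda}$ can be
prolonged by a tensor category $\cC_\lambda$ in which every object is of the
form $F_{\lambda\alpha}(X)$ with $\alpha<\lambda$. If $F_{\alpha0}$ is
surjective for all $\alpha<\lambda$, then so is $F_{\lambda0}$.
\end{lemma}

\begin{proof}
The sets of objects and of morphisms of $\cC_\lambda$ are the direct limits of
those of the $\cC_\alpha$. Thus finitely many objects, morphisms and equations
between them always lift to one $\cC_\alpha$. Since the transition functors are
linear and exact, $\cC_\lambda$ is linear and abelian and the
$F_{\lambda\alpha}$ are exact.

To define $X\otimes Y$, choose lifts of $X$ and $Y$ to one $\cC_\alpha$ and
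take the image of their tensor product. Any two choices agree at a later stage,
so the monoidal structures of the transition functors identify the results
canonically. Tensor products of morphisms, the unit and the constraints are
defined by lifting in the same way, and each axiom can be checked in one
$\cC_\alpha$. The canonical identifications make $F_{\lambda\alpha}$ symmetric
monoidal, with $F_{\lambda\beta}F_{\beta\alpha}=F_{\lambda\alpha}$. Finally,
$\End(\unit)=\varinjlim\bk=\bk$, and $\cC_\lambda$ is rigid because monoidal
functors preserve duals.

If $X\in\cC_\alpha$ is a subquotient of $F_{\alpha0}(V)$, then
$F_{\lambda\alpha}(X)$ is a subquotient of $F_{\lambda0}(V)$. This gives the
last claim.
\end{proof}

\section{Lengths and invariants under tensor functors}

\subsection{A numerical test for injectivity}

\subsubsection{}
For an object $X$ of a tensor category, put
$$h(X)=\dim_{\bk}\Hom(\unit,X)\qquad\text{and}\qquad w(X)=\ell(X)+h(X).$$
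These values do not change on passing to a tensor subcategory containing $X$.
The functor $\Hom(\unit,-)$ is left exact and $h(L)\le1$ for simple $L$, so
$h(X)\le\ell(X)$. A tensor functor $F$ is exact and faithful, so
\begin{equation}\label{EqMono}
\ell(X)\le\ell(FX),\qquad h(X)\le h(FX),\qquad w(X)\le w(FX).
\end{equation}

\begin{lemma}\label{LemInj}
Let $F:\cC\to\cC'$ be a tensor functor with $\cC$ pretannakian. If
$w(FX)=w(X)$ for all $X\in\cC$, then $F$ is injective.
\end{lemma}

\begin{proof}
By \eqref{EqMono}, $F$ preserves both $\ell$ and $h$. Since
$\dim_{\bk}\Hom(X,Y)=h(Y\otimes X^\vee)$, the injection
$\Hom(X,Y)\to\Hom(FX,FY)$ is a map between spaces of the same finite dimension.
So $F$ is fully faithful.

It remains to show that each subobject $Z\subset FX$ equals $FY$ for some
$Y\subset X$, since by exactness the essential image of $F$ is then closed
under quotients too. We use induction on $\ell(X)$, and may assume $Z\neq0$.
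Take a simple subobject $S\subset Z$. As $F$ preserves length, it turns a
composition series of $X$ into one of $FX$, so $S\simeq FL$ for a simple
$L\in\cC$. By fullness, the inclusion $FL\to FX$ comes from a non-zero morphism
$L\to X$, which is a monomorphism. By induction, the subobject $Z/FL$ of
$F(X/L)$ equals $F(Y/L)$ for some $L\subset Y\subset X$. Hence $Z=FY$.
\end{proof}

\begin{remark}
Both summands of $w$ are needed. The forgetful functor
$\Rep\,\mathbb{G}_m\to\Vecc$ preserves $\ell$, and restriction from $SL_2$ to a
Borel subgroup preserves $h$, but neither is injective.
\end{remark}

\subsection{A uniform bound}
Let $e$ denote Euler's number.

\begin{lemma}\label{LemBound}
Let $X$ be an object of a tensor category $\cC$, and let $c>0$ satisfy
$\ell((X\otimes X^\vee)^{\otimes m})\le c^m$ for all $m\ge1$. Then
$\ell(FX)\le ec$ for every tensor functor $F$ out of $\cC$.
\end{lemma}

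\begin{proof}
Put $Y=FX$ and suppose that
$0=Y_0\subsetneq Y_1\subsetneq\cdots\subsetneq Y_m\subset Y$ with $m\ge1$.
Consider the tensor products of the inclusions and of the projections,
$$Y_1\otimes\cdots\otimes Y_m\;\xrightarrow{\ i\ }\;Y^{\otimes m}\;
\xrightarrow{\ q\ }\;(Y/Y_0)\otimes\cdots\otimes(Y/Y_{m-1}).$$
The image of $q\circ i$ is $\bigotimes_j Y_j/Y_{j-1}$, which is non-zero
by~\ref{Facts}. On the other hand, a permutation $\sigma\neq1$ in $S_m$ moves
some factor $j$ to a position $\sigma(j)>j$. The morphism
$Y_j\to Y/Y_{\sigma(j)-1}$ is zero, so $q\circ\sigma\circ i=0$ by naturality of
the braiding.

Now suppose that $a=\sum_\sigma a_\sigma\sigma\in\bk S_m$ acts as zero on
$X^{\otimes m}$. Then it acts as zero on $Y^{\otimes m}$, and for each
$\tau\in S_m$ we get
$$0\;=\;q\circ\tau^{-1}a\circ i\;=\;a_\tau\,(q\circ i).$$
So $a=0$, which shows that $\bk S_m$ embeds into $\End(X^{\otimes m})$.
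Therefore
$$(m/e)^m\;\le\;m!\;\le\;\dim_{\bk}\End(X^{\otimes m})\;=\;
h((X\otimes X^\vee)^{\otimes m})\;\le\;c^m,$$
and $m\le ec$.
\end{proof}

\begin{corollary}\label{CorGrowth}
If $\cC$ has moderate growth and $F:\cC\to\cC'$ is a surjective tensor functor,
then $\cC'$ has moderate growth.
\end{corollary}

\begin{proof}
Let $Z\in\cC'$ be a subquotient of $FX$, and choose $c$ for $X$ as in
Lemma~\ref{LemBound}. Then $X^{\otimes n}$ satisfies the hypothesis of that
lemma with the constant $c^n$. Hence
$\ell(Z^{\otimes n})\le\ell(F(X^{\otimes n}))\le ec^n\le(ec)^n$ for $n\ge1$.
\end{proof}

\section{Existence of incompressible quotients}

\subsection{Stable objects}

\begin{definition}\label{DefStable}
An object $X$ of a tensor category $\cC$ is {\bf stable} if $w(GX)=w(X)$ for
every tensor functor $G$ out of $\cC$.
\end{definition}

Tensor functors send stable objects to stable objects: if $X$ is stable, then
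$w(GFX)=w(X)=w(FX)$. By Lemma~\ref{LemInj}, a pretannakian category in which
all objects are stable is incompressible.

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Corollary~\ref{CorGrowth}, the target of any surjective tensor functor out
of $\cC$ has moderate growth. So it suffices to find such a functor with all
objects of the target stable. Steps 1 and 2 apply to any $\cC$ of moderate
growth.

\smallskip
{\em Step 1. For each $X\in\cC$ there is a surjective tensor functor $F$ out of
$\cC$ with $FX$ stable.}

By Lemma~\ref{LemBound}, the numbers $w(FX)\le2\ell(FX)$ are bounded as $F$
runs over all tensor functors out of $\cC$. Choose $F$ with $w(FX)$ maximal.
Replacing its target by its image does not change $w(FX)$, so we may take $F$
surjective. For any tensor functor $G$ out of this target, \eqref{EqMono} gives
$w(GFX)\ge w(FX)$, and maximality gives equality.

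\smallskip
{\em Step 2. There is a surjective tensor functor $F$ out of $\cC$ with $FX$
stable for all $X\in\cC$.}

List the objects of $\cC$ as $(X_\alpha)_{\alpha<\kappa}$ for an ordinal
$\kappa$. We define by recursion\footnote{As usual, each choice can be confined
to a set by admitting only candidates of least set-theoretic rank. The ordinary
axiom of choice therefore suffices, here and in Step~3.} a chain
$(\cC_\alpha)_{\alpha\le\kappa}$ with $\cC_0=\cC$ and all $F_{\alpha0}$
surjective. Given $\cC_\alpha$ with $\alpha<\kappa$, which has moderate growth,
let $\cC_\alpha\to\cC_{\alpha+1}$ be obtained by applying Step~1 to the object
$F_{\alpha0}(X_\alpha)$. At limit ordinals, apply Lemma~\ref{LemLim}. The image
of $X_\alpha$ in $\cC_{\alpha+1}$ is stable, hence so is its image in
$\cC_\kappa$. Take $F=F_{\kappa0}$.

\smallskip
{\em Step 3. Conclusion.}

The target in Step~2 may contain new objects, so we iterate. This gives
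surjective tensor functors
$$\cC=\cD_0\;\to\;\cD_1\;\to\;\cD_2\;\to\;\cdots$$
such that every object of $\cD_n$ has stable image in $\cD_{n+1}$. Let $\cD$ be
the direct limit from Lemma~\ref{LemLim}, so that $\cC\to\cD$ is surjective.
Every object of $\cD$ comes from some $\cD_n$. It is thus the image of a stable
object of $\cD_{n+1}$, and so is itself stable. Hence $\cD$ has moderate growth
by Corollary~\ref{CorGrowth}, and is incompressible by Lemma~\ref{LemInj}.
\end{proof}

\end{document}
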